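\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[boxed]{algorithm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mI}{\mathcal I}
\newcommand{\mF}{\mathcal F}
\newcommand{\mC}{\mathcal C}
\newcommand{\mS}{\mathcal S}
\newcommand{\mT}{\mathcal T}
\newcommand{\mA}{\mathcal A}
\newcommand{\mR}{\mathcal R}
\newcommand{\mE}{\mathcal E}
\newcommand{\mG}{\mathcal G}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\scost}{\mathsf{scost}}

\begin{document}
\title{Approximating Priority $k$-Median via Pseudo-Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the priority $k$-median problem, facilities come in $t$ ranked types, each type has its own budget, and each client accepts only the facilities of sufficiently good type. Kumar and Sabharwal gave a constant factor approximation for $t=2$ in 2007, and to our knowledge none was known for any $t\ge 3$. We give one for every fixed $t$. The ratio is an absolute constant, and the running time is a function of $t$ times a fixed polynomial. When $t$ is unbounded, we show that even an $n^{1-\epsilon}$-approximation is NP-hard. The algorithm follows the pseudo-approximation strategy of Li and Svensson and has two parts.

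First, we show that a solution exceeding the budgets by a constant can be repaired at a constant factor loss. Closing surplus facilities is not enough here. We prove that a bounded number of exchanges is.

Second, we round the natural linear program, whose integrality gap is unbounded, to a constant factor approximation with at most $t$ additional facilities of each type.
\end{abstract}

\section{Introduction}

A health authority has funds for a few hospitals, some more clinics and many first-aid posts, and it has a list of suitable plots for each kind of building. Some patients need a hospital, some can go to a hospital or a clinic, and the rest can be treated anywhere. Choosing the plots that minimize the total travel of the patients is an instance of the \emph{priority $k$-median} problem of Kumar and Sabharwal~\cite{KS07}.

Formally, an instance $\mI$ has a set $\mF$ of facilities, partitioned into \emph{types} $\mF_1,\dots,\mF_t$ with integer budgets $k_1,\dots,k_t$, a set $\mC$ of clients, and a metric $d$ on $\mF\cup\mC$ in which points may be co-located. Client $j$ has a weight $w_j>0$ and a \emph{priority} $p(j)\in\{1,\dots,t\}$, and it accepts the facilities of type at most $p(j)$. We must open at most $k_i$ facilities of each type $i$. The objective is the weighted sum of the distances from each client to the nearest open facility that it accepts.

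For $t=1$ this is the $k$-median problem, whose first constant factor approximation is due to Charikar et al.~\cite{CGTS99}. Li and Svensson~\cite{LS13} obtained the ratio $1+\sqrt3+\epsilon$ by discovering that an algorithm may be allowed to open $k+O(1)$ facilities, because the surplus can be removed afterwards. The ratio was later lowered to $2+\epsilon$ by Cohen-Addad et al.~\cite{CGLSS25} and, using the same reduction, by Byrka et al.~\cite{BGH26}. A recent preprint~\cite{OAI26} gives $1+2/e+\epsilon$, which matches the hardness bound of~\cite{JMS02}.

Several budgets alone are not an obstacle. If every client accepts every type, we get the red-blue median problem~\cite{HKK10,FZ16} for $t=2$, and a special case of matroid median for general $t$. The latter has constant factor approximations based on the natural linear program~\cite{KKNSS11,KLS18}. A model with priorities and a single bound on the total number of facilities has been treated by Zhang et al.~\cite{ZFXW21}.

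Much less is understood when priorities and separate budgets occur together. Kumar and Sabharwal~\cite{KS07} gave a constant factor approximation for two priorities. They also showed that the natural linear program has an unbounded integrality gap for four or more. This left open whether a constant factor is possible beyond two priorities, and we know of no later progress, even for $t=3$. A question of the same flavor for the min-max objective is the non-uniform $k$-center conjecture of Chakrabarty et al.~\cite{CGK20}, recently proved by Inamdar, Lochet and Panolan (see the account in~\cite{BP26}). There the types differ in their radius and every client accepts every type, so that result does not cover our problem.

\subsection{Our Results}

We answer the question for every number of priorities. Let $|\mI|$ be the encoding length of $\mI$.

\begin{theorem}\label{thm:main}
Priority $k$-median has a deterministic $4000$-approximation algorithm with running time $2^{2^{O(t^2)}}\cdot|\mI|^{O(1)}$.
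\end{theorem}

Neither the ratio nor the exponent of $|\mI|$ depends on $t$. We have not optimized the ratio. It drops to $509$ if we only ask for polynomial time for each fixed $t$. The proof also covers squared distances, so priority $k$-means has an absolute constant factor approximation with the same running time.

The running time cannot be made polynomial in $t$, even for a far weaker guarantee.

\begin{theorem}\label{thm:hard}
Let $\epsilon\in(0,1)$ and $n=|\mF|+|\mC|$. If $t$ is part of the input, it is NP-hard to approximate priority $k$-median within a factor $n^{1-\epsilon}$, even with unit weights.
\end{theorem}

This hardness comes only from the last few facilities of each type. On the way to Theorem~\ref{thm:main} we show that with $k_i+t$ facilities of each type $i$, the ratio $84$ can be reached in time polynomial in both $|\mI|$ and $t$.

\subsection{Preliminaries}\label{sec:prelim}

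Let $\mF_{\le p}=\mF_1\cup\dots\cup\mF_p$. For a point $v$ and $\mS\subseteq\mF$, let $d_p(v,\mS)$ be the distance from $v$ to the nearest facility of $\mS\cap\mF_{\le p}$, or $\infty$ if there is none. The distance between two sets is the smallest distance between their elements. To treat medians and means together, we fix a positive integer $z$ and put
\[
\cost(\mS)=\Big(\sum_{j\in\mC}w_j\,d_{p(j)}(j,\mS)^z\Big)^{1/z}.
\]
Priority $k$-median is the case $z=1$, and the $k$-means objective is $\cost(\mS)^2$ with $z=2$. Our algorithmic results hold for every fixed $z$, with the same ratios.

Write $\chi(\mS)=(|\mS\cap\mF_1|,\dots,|\mS\cap\mF_t|)$ and $\mathbf k=(k_1,\dots,k_t)$. A set $\mS$ is a \emph{solution} if $\chi(\mS)\le\mathbf k$. Adapting the terminology of~\cite{LS13}, it is a \emph{$c$-additive pseudo-solution} if $|\mS\cap\mF_i|\le k_i+c$ for all $i$. We fix an optimal solution $\OPT$, of cost $\opt$. We assume that $\opt$ is finite, which is easy to test, and that $k_i\le|\mF_i|$. Opening more facilities never increases the cost, so we may take $\chi(\OPT)=\mathbf k$.

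The natural relaxation has a variable $y_f$ for each facility $f$, and a variable $x_{fj}$ whenever $j$ accepts $f$:
\begin{equation}\label{eq:lp}
\begin{aligned}
\text{minimize}\quad & \textstyle\sum_{j}\sum_{f\in\mF_{\le p(j)}} w_j\,d(f,j)^z\,x_{fj}\\
\text{subject to}\quad & y(\mF_i)\le k_i && i=1,\dots,t,\\
& \textstyle\sum_{f\in\mF_{\le p(j)}}x_{fj}=1 && j\in\mC,\\
& 0\le x_{fj}\le y_f,\qquad 0\le y_f\le 1.
\end{aligned}
\end{equation}
Here $y(X)=\sum_{f\in X}y_f$. The value of~\eqref{eq:lp} is at most $\opt^z$.

The following instance, with $z=1$, illustrates the unbounded gap found in~\cite{KS07}. There are four types, each with budget $1$, and four locations $a,a',b,b'$. We have $d(a,a')=d(b,b')=1$, and the two pairs are at a large distance $D$ from each other. The types available at $a,a',b,b'$ are $\{1,3\}$, $\{2,4\}$, $\{1,4\}$, $\{2,3\}$, respectively. Every location has $D$ unit clients of priority $4$, and $a$ and $b$ each have one unit client of priority $2$. Opening every facility to the extent $1/2$ costs $1$. An integral solution of cost less than $D$ would use the types $\{1,4\}$ or $\{2,3\}$ in the first pair, and $\{1,3\}$ or $\{2,4\}$ in the second. Each of the four combinations uses some type twice, so $\opt\ge D$.

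We use two known results. The first is the Steinitz lemma, and the second provides the hash functions of color coding.

\begin{theorem}[\cite{GS80}]\label{thm:steinitz}
If finitely many vectors in $\mathbb R^t$ have $\ell_\infty$-norm at most $\Delta$ and sum to zero, then they can be ordered so that every partial sum has $\ell_\infty$-norm at most $t\Delta$.
\end{theorem}

\begin{theorem}[\cite{AYZ95,NSS95}]\label{thm:hash}
Given a finite set $\mE$ and an integer $N\ge1$, one can construct in time $2^{O(N)}|\mE|^{O(1)}$ a family of maps $\mE\to\{1,\dots,N\}$ such that every subset of $\mE$ of size at most $N$ is mapped injectively by one of them.
\end{theorem}

\subsection{Overview of the Algorithm}

As in~\cite{LS13}, we separate finding a cheap pseudo-solution from removing its surplus. The two theorems below are proved in Sections~\ref{sec:transform} and~\ref{sec:pseudo}.

\begin{theorem}\label{thm:transform}
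Let $c\ge 0$ be an integer and $M=2^t\,(2t\max\{2^t,c\}+1)^t$. Given a $c$-additive pseudo-solution $\mT$ of finite cost, we can find
\begin{itemize}
\item a solution of cost at most $47\,\cost(\mT)+46\,\opt$ in time $(tM)^{O(tM)}|\mI|^{O(1)}$, and
\item a solution of cost at most $6\,\cost(\mT)+5\,\opt$ in time $|\mI|^{O(M)}$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:pseudo}
A $t$-additive pseudo-solution of cost at most $84\,\opt$ can be found in time $|\mI|^{O(1)}$.
\end{theorem}

For $c=t$ we have $M=2^{O(t^2)}$. Since $47\cdot84+46=3994$ and $6\cdot 84+5=509$, Theorem~\ref{thm:main} and the remarks after it follow.

The idea we take from Li and Svensson is that a constant surplus can be repaired after guessing a constant amount of information. Their repair closes facilities while this is cheap. When it is not, and the instance has been made sparse, almost all remaining facilities lie close to optimal ones. With types this information does not suffice. The nearby optimal facility may have another type, and switching to it overdraws another budget. It may also be unacceptable to some clients, which forces a second switch at a neighboring location, as in the gap instance above.

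We show that these chain reactions can be kept short. After discarding requirements that are implied by others up to a constant factor in distance, the rest form a forest of depth at most $t$. Consequently $\mT\cup\OPT$ splits into groups of at most $2^t$ facilities, each of which can be switched from $\mT$ to $\OPT$ independently of the others. By the Steinitz lemma, switching a bounded number of groups restores all budgets. To find such a repair quickly, we guess what the few affected clusters will pay and run a dynamic program on a forest of the same kind.

For Theorem~\ref{thm:pseudo} we use iterative rounding in the style of Krishnaswamy, Li and Sandeep~\cite{KLS18}. Our covering constraints may overlap. We only keep apart those whose worst available type is the same. This makes the system triangular, so that at a vertex the best type that is still fractional can be rounded up at a loss of $t$ facilities. However, a client could be handed from one constraint to the next once per type, which would cost a factor $t$ in distance. We prevent this by first confining the constraints of each distance scale to disjoint cells of small diameter.

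\section{From additive pseudo-solutions to solutions}\label{sec:transform}

In this section we prove Theorem~\ref{thm:transform}. By adding facilities to $\mT$, we may assume that
\[
k_i\le|\mT\cap\mF_i|\le k_i+c\qquad\text{for all } i.
\]
Assign every client to a nearest facility of $\mT$ that it accepts. A \emph{site} is a pair $e=(s,p)$ such that some client of priority $p$ is assigned to $s\in\mT$; in particular $s\in\mF_{\le p}$. Let $w_e$ be the total weight of these clients, and let $\mE$ be the set of sites. The \emph{site cost} of $\mS\subseteq\mF$ is
\[
\scost(\mS)=\Big(\sum_{e=(s,p)\in\mE}w_e\,d_p(s,\mS)^z\Big)^{1/z}.
\]
This is the cost of $\mS$ after each client is moved to its assigned facility. By the triangle inequality for $d$ and Minkowski's inequality,
\begin{equation}\label{eq:move}
\cost(\mS)\le\scost(\mS)+\cost(\mT)\qquad\text{and}\qquad\scost(\mS)\le\cost(\mS)+\cost(\mT).
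\end{equation}

We express the needs of the sites by requests.

\begin{definition}\label{def:shallow}
A \emph{request} $A$ consists of a priority $p_A$ and a nonempty set $X_A\subseteq\mF_{\le p_A}$. We write $\delta_A$ for the diameter of $X_A$. A set $\mS$ \emph{hits} $A$ if $\mS\cap X_A\ne\emptyset$. A family of requests is \emph{shallow} if it is the node set of a rooted forest in which
\begin{enumerate}
\item[(a)] every root-to-leaf path has at most $t$ nodes;
\item[(b)] if two requests share a facility, one is an ancestor of the other; and
\item[(c)] if $A$ is a child of $R$, some request in the subtree of $A$ shares a facility with $R$.
\end{enumerate}
\end{definition}

Conditions (a) and (b) say that the intersection graph has tree-depth at most $t$. The first lemma shows that every family can be replaced by a shallow one, at a loss that does not depend on $t$.

\begin{lemma}\label{lem:shallow}
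Given a family $\mA$ of requests, we can find in polynomial time a shallow subfamily $\mR$, together with its forest, with the following property. If $\mS$ hits all requests of $\mR$, then for every $A\in\mA$ the set $\mS$ contains a facility of type at most $p_A$ within distance $4\delta_A$ of $X_A$.
\end{lemma}

We apply it twice: to show that there is a good solution close to $\mT$, and to search for one.

\begin{lemma}\label{lem:near}
There is a solution $\mS^*$ with $|\mS^*\triangle\mT|\le M$ and $\scost(\mS^*)\le5\,\scost(\OPT)$.
\end{lemma}

\begin{lemma}\label{lem:find}
Let $\mS^*$ be a solution of finite site cost with $|\mS^*\triangle\mT|\le M$. Algorithm~\ref{alg:repair}, which is not given $\mS^*$, runs in time $(tM)^{O(tM)}|\mI|^{O(1)}$ and returns a solution $\mS$ with $\scost(\mS)\le\frac{46}{5}\scost(\mS^*)$.
\end{lemma}

We first deduce the theorem and then prove the three lemmas.

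\paragraph{Proof of Theorem~\ref{thm:transform}.}
By Lemma~\ref{lem:near} and~\eqref{eq:move}, $\scost(\mS^*)\le5(\opt+\cost(\mT))$. The solution $\mS$ of Lemma~\ref{lem:find} therefore satisfies
\[
\cost(\mS)\le\tfrac{46}{5}\scost(\mS^*)+\cost(\mT)\le 47\,\cost(\mT)+46\,\opt.
\]
For the second statement, try all sets that differ from $\mT$ in at most $M$ facilities and return the cheapest solution among them. Its cost is at most $\cost(\mS^*)\le 6\,\cost(\mT)+5\,\opt$. \qed

\subsection{Proof of Lemma~\ref{lem:shallow}: obtaining a shallow family}

We use a filtering step of the kind familiar from $k$-center with individual radii~\cite{Ple87,BCCN21}. Sort $\mA$ by nondecreasing priority, and requests of equal priority by nondecreasing diameter. Scan the requests in this order, and add $A$ to $\mR$ unless some $R$ already in $\mR$ satisfies
\[
d(X_A,X_R)+\delta_R\le4\delta_A.
\]
If $A$ is rejected because of $R$, then all facilities of $X_R$ have type at most $p_R\le p_A$ and lie within distance $4\delta_A$ of $X_A$. This gives the stated property, which is trivial for $A\in\mR$. It remains to show that $\mR$ is shallow. By construction,
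\begin{equation}\label{eq:sep}
d(X_A,X_R)+\delta_R>4\delta_A\qquad\text{whenever $R,A\in\mR$ and $R$ precedes $A$.}
\end{equation}

Let $H$ be the graph on $\mR$ in which two requests are adjacent if they share a facility. We turn each connected component of $H$ into a tree recursively. Its earliest request is the root, and the components left after deleting this request become the subtrees of the root. Adjacent requests stay in the same component until one of them is deleted, which gives (b). Each component left after deleting a root contains a neighbor of that root, which gives (c).

Let $U_R$ be the union of the sets $X_A$ over the subtree of $R$.

\begin{claim}
For every $R\in\mR$, every child $A$ of $R$ has $3\delta_A<\delta_R$, and every facility of $U_R$ is within distance $\delta_R$ of $X_R$.
\end{claim}
\begin{proof}
We use induction from the leaves, where there is nothing to prove. Let $A$ be a child of $R$. By (c), $U_A$ contains a facility of $X_R$. By induction, all of $U_A$ is within distance $\delta_A$ of $X_A$. Hence $d(X_A,X_R)\le\delta_A$, and~\eqref{eq:sep} gives $\delta_R>3\delta_A$. Moreover, $U_A$ has diameter at most $3\delta_A<\delta_R$ and meets $X_R$, so all of $U_A$ is within distance $\delta_R$ of $X_R$.
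\end{proof}

A child comes after its parent in the order and yet has a smaller diameter. Its priority must therefore be strictly larger. This gives (a) and completes the proof of Lemma~\ref{lem:shallow}.

\subsection{Proof of Lemma~\ref{lem:near}: a solution close to the pseudo-solution}

For each site $e=(s,p)$, let $o_e$ be a facility of $\OPT\cap\mF_{\le p}$ nearest to $s$. Form the request with priority $p$ and set $\{s,o_e\}$. Its diameter is $d_p(s,\OPT)$. Let $\mR$ be the shallow subfamily of these requests given by Lemma~\ref{lem:shallow}. View the sets of $\mR$ as the edges of a multigraph on $\mT\cup\OPT$, with singletons as loops. We call its connected components \emph{groups}.

\begin{claim}\label{cl:group}
Every group has at most $2^t$ facilities.
\end{claim}
\begin{proof}
Consider $R\in\mR$. By (c), the subtree of each child of $R$ uses a facility of $X_R$. By (b), the subtrees of different children use no common facility. As $|X_R|\le2$, the request $R$ has at most two children. By (a), each tree thus has at most $2^t-1$ nodes. By (b), all edges of a group belong to one tree. A connected graph with at most $2^t-1$ edges has at most $2^t$ vertices.
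\end{proof}

For a collection $\mG$ of groups, let $\mS_\mG$ be the set that agrees with $\OPT$ on the groups in $\mG$ and with $\mT$ on all other groups.

\begin{claim}\label{cl:hybrid}
For every $\mG$ we have $\scost(\mS_\mG)\le5\,\scost(\OPT)$.
\end{claim}
\begin{proof}
A request $\{s,o_e\}$ of $\mR$ lies inside one group. The set $\mS_\mG$ contains $o_e$ if this group is in $\mG$, and it contains $s$ otherwise. So $\mS_\mG$ hits all of $\mR$. Now let $e=(s,p)$ be any site and $\delta=d_p(s,\OPT)$. By Lemma~\ref{lem:shallow}, $\mS_\mG$ has a facility of type at most $p$ within distance $4\delta$ of $\{s,o_e\}$, and hence within distance $5\delta$ of $s$.
\end{proof}

It remains to choose few groups that restore the budgets. Combining groups into balanced swaps appears in the analysis of local search for red-blue median~\cite{FZ16}. The counting argument below is the one used by Eisenbrand and Weismantel~\cite{EW18} for integer programs.

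For a group $G$ put $u_G=\chi(\OPT\cap G)-\chi(\mT\cap G)$, so that $\chi(\mS_\mG)=\chi(\mT)+\sum_{G\in\mG}u_G$. The sum of $u_G$ over all groups is $u:=\mathbf k-\chi(\mT)$. Let $\mG$ be a smallest collection with $\sum_{G\in\mG}u_G=u$. Then $\mS^*:=\mS_\mG$ has $\chi(\mS^*)=\mathbf k$, so it is a solution. Put $\Delta=\max\{2^t,c\}$.

\begin{claim}\label{cl:few}
We have $|\mG|\le(2t\Delta+1)^t$.
\end{claim}
\begin{proof}
The vectors $u_G$ for $G\in\mG$, together with the extra vector $-u$, are integral and sum to zero. They have $\ell_\infty$-norm at most $\Delta$, by Claim~\ref{cl:group} and our assumption on $\mT$. Order them as in Theorem~\ref{thm:steinitz}. The $|\mG|+1$ nonempty partial sums take at most $(2t\Delta+1)^t$ different values. If the claim fails, two of them coincide. The vectors between these two positions sum to zero, and so do the remaining vectors. Both parts are nonempty, and one of them does not contain the extra vector. Deleting its groups from $\mG$ contradicts minimality.
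\end{proof}

Thus $|\mS^*\triangle\mT|\le2^t|\mG|\le M$. Together with Claim~\ref{cl:hybrid}, this proves Lemma~\ref{lem:near}.

\subsection{Proof of Lemma~\ref{lem:find}: finding a nearby solution}

Only the sites whose facility is closed contribute to the site cost, and for $\mS^*$ there are at most $N:=tM$ of them. Algorithm~\ref{alg:repair} guesses an allowance $b_e$ for every site. The guess needs to be right only on these few sites, which is why hashing suffices.

\begin{algorithm}[ht]
\caption{Obtaining a solution from a pseudo-solution $\mT$.}\label{alg:repair}
For every value $V\in\{w_e\,d(s,f)^z: e=(s,p)\in\mE,\ f\in\mF\}$, every map $h$ in the family of Theorem~\ref{thm:hash} for $\mE$ and $N$, and every map $g:\{1,\dots,N\}\to\{0,1,\dots,45N\}$:
\begin{enumerate}
\item For each site $e=(s,p)$, set $b_e=g(h(e))\cdot V/(45N)$ and form the request with priority $p$ and set $X_e=\{f\in\mF_{\le p}: w_e\,d(s,f)^z\le b_e\}$. Note that $s\in X_e$.
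\item Apply Lemma~\ref{lem:shallow} to these requests to obtain $\mR$.
\item\label{step:dp} Among the solutions $\mS$ that hit all of $\mR$ and have $|\mS\triangle\mT|\le M$, if any exist, record one that minimizes $\pi(\mS):=\sum_{e=(s,p)\in\mE:\ s\notin\mS}b_e$.
\end{enumerate}
Return the recorded solution of smallest site cost.
\end{algorithm}

There are $N^{O(N)}|\mI|^{O(1)}$ triples $(V,h,g)$. The running time therefore follows from the next claim.

\begin{claim}
Step~\ref{step:dp} can be carried out in time $M^{O(t)}|\mI|^{O(1)}$.
\end{claim}
\begin{proof}
Join the roots of the forest to a new top node, which carries no request. By (b), the requests containing a given facility lie on one root-to-leaf path. Attach the facility to the deepest of them, or to the top node if there is none. For a node $R$, let $\mF^R$ be the set of facilities attached to nodes in the subtree of $R$. Then $X_R\subseteq\mF^R$ for every request $R$.

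The \emph{signature} of a set $Y\subseteq\mF^R$ consists of
\begin{itemize}
\item for each type $i$, the number of facilities of type $i$ in $Y\setminus\mT$ and in $(\mT\cap\mF^R)\setminus Y$; and
\item the set of requests on the path from $R$ to the top node, including $R$, that $Y$ hits.
\end{itemize}
The \emph{price} of $Y$ is the sum of $b_e$ over the sites $e=(s,p)$ with $s\in\mF^R\setminus Y$. Call $Y$ \emph{admissible} if it hits every request in the subtree of $R$ and its $2t$ counts add up to at most $M$. By (a), admissible sets have at most $2^t(M+1)^{2t}=M^{O(t)}$ signatures. For each node and each signature we store a cheapest admissible set.

We fill these tables bottom-up. The set $\mF^R$ is the disjoint union of the sets $\mF^A$ of the children $A$ and the single facilities attached to $R$. A request in the subtree of a child $A$ is hit by $Y$ exactly when it is hit by $Y\cap\mF^A$. Under disjoint union, counts and prices add, and the sets of hit requests are united. So we merge the parts one at a time, trying all pairs of table entries and keeping a cheapest set for each signature whose counts add up to at most $M$. If $R$ is a request, we finally discard the entries that do not hit it. At the top node the counts determine $\chi(Y)$, and we take a cheapest entry with $\chi(Y)\le\mathbf k$.
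\end{proof}

We now bound the site cost. For $e=(s,p)$ let $v_e=w_e\,d_p(s,\mS^*)^z$. Let $\mE^*$ be the set of sites with $s\notin\mS^*$. Then $|\mE^*|\le N$, and $v_e=0$ outside $\mE^*$. Consider an iteration in which $V=\max_e v_e$, the map $h$ is injective on $\mE^*$, and $g(h(e))=\lceil45Nv_e/V\rceil$ for $e\in\mE^*$. (If $V=0$, any $g$ will do.) In this iteration,
\[
v_e\le b_e\le v_e+\frac{V}{45N}\qquad\text{for all }e\in\mE^*.
\]
The set $\mS^*$ hits every $X_e$. For $e\in\mE^*$ this follows from $v_e\le b_e$, and for the other sites from $s\in\mS^*\cap X_e$. Hence Step~\ref{step:dp} records a solution $\mS$ with
\[
\pi(\mS)\le\pi(\mS^*)\le\sum_{e\in\mE^*}v_e+\frac V{45}\le\frac{46}{45}\,\scost(\mS^*)^z .
\]
Consider a site $e=(s,p)$ and put $r_e=(b_e/w_e)^{1/z}$. If $s\in\mS$, then $d_p(s,\mS)=0$. Otherwise we use that $X_e$ lies within distance $r_e$ of $s$ and so has diameter at most $2r_e$. Lemma~\ref{lem:shallow} then gives $d_p(s,\mS)\le r_e+8r_e$. Thus $\scost(\mS)^z\le9^z\pi(\mS)$, and
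\[
\scost(\mS)\le9\cdot\frac{46}{45}\,\scost(\mS^*)=\frac{46}{5}\,\scost(\mS^*).
\]
This proves Lemma~\ref{lem:find}.

\section{A $t$-additive $84$-approximation for priority $k$-median}\label{sec:pseudo}

In this section we prove Theorem~\ref{thm:pseudo}. Let $(x^*,y^*)$ be an optimal solution to~\eqref{eq:lp}. We may assume that some distance is positive, and we let $d_{\min}$ be the smallest positive distance. Define the radii $\rho_0=0$ and $\rho_\ell=2^{\ell-1}d_{\min}$ for $\ell=1,\dots,L$, where $L$ is the first index such that $\rho_L$ is at least the largest distance. The number of \emph{levels} $0,\dots,L$ is polynomial in $|\mI|$. For a client $j$ and a level $\ell$, define the ball
\[
B_{j\ell}=\{f\in\mF_{\le p(j)}: d(f,j)\le\rho_\ell\}.
\]
Its penalty is $W_{j\ell}=w_j(\rho_{\ell+1}^z-\rho_\ell^z)$ for $\ell<L$, and $W_{jL}=0$.

Write $(a)_+=\max\{a,0\}$. The constraints of~\eqref{eq:lp} give $(1-y^*(B_{j\ell}))_+\le\sum_{f:\,d(f,j)>\rho_\ell}x^*_{fj}$. For fixed $f$ and $j$, the sum of $W_{j\ell}$ over the levels with $\rho_\ell<d(f,j)$ telescopes to $w_j\rho^z$, where $\rho$ is the first radius that is at least $d(f,j)$. This radius is at most $2d(f,j)$. Hence
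\begin{equation}\label{eq:penalty}
\sum_{j,\ell}W_{j\ell}\,\big(1-y^*(B_{j\ell})\big)_+\le2^z\,\opt^z .
\end{equation}

We call a pair $R=(j,\ell)$ a \emph{row} of level $\ell$ if $y^*(B_{j\ell})>1/2$, and we write $W_R=W_{j\ell}$. By~\eqref{eq:penalty}, we can afford the full penalty of every pair that is not a row. Section~\ref{sec:cells} gives each row a set of facilities, and Section~\ref{sec:round} rounds $y^*$ with respect to these sets.

\subsection{Confining the rows to cells}\label{sec:cells}

The next lemma rests on the fact that two disjoint sets of mass more than $1/2$ together hold a whole facility. This is the pairing idea of~\cite{CGTS99,CL12}. We apply it in the order of the priorities.

\begin{lemma}\label{lem:cells}
For each level $\ell$, we can construct in polynomial time pairwise disjoint subsets of $\mF$ of diameter at most $10\rho_\ell$, called \emph{cells}, and a set $X_R$ for each row $R=(j,\ell)$, such that
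\begin{enumerate}
\item[(\ref{lem:cells}a)] $X_R$ is contained in one cell of level $\ell$, denoted by $K_R$;
\item[(\ref{lem:cells}b)] $X_R\subseteq\mF_{\le p(j)}$ and $X_R\cap B_{j\ell}\neq\emptyset$; and
\item[(\ref{lem:cells}c)] $y^*(X_R)\ge\min\{1,y^*(B_{j\ell})\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Start with no cells, and call a cell $K$ \emph{full} if $y^*(K)\ge1$. Process the rows $R=(j,\ell)$ in nondecreasing order of $p(j)$, applying the first rule that fits.
\begin{enumerate}
\item If $B_{j\ell}$ meets a full cell, let $X_R$ be that cell.
\item If $B_{j\ell}$ meets at least two cells, replace two of them by their union, and let $X_R$ be this union.
\item Otherwise let $X_R=B_{j\ell}$. Add it to the cell that it meets, or make it a new cell if it meets none.
\end{enumerate}
The cells remain disjoint, and they only grow or merge, so (\ref{lem:cells}a) holds. Each cell is a union of balls of rows processed so far, so $j$ accepts all its facilities. This gives the first part of (\ref{lem:cells}b), and the second part is immediate from the rules. Each cell has mass more than $1/2$, so the union formed by Rule~2 is full. This gives (\ref{lem:cells}c).

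It remains to bound the diameters. A ball has diameter at most $2\rho_\ell$. In a cell that is not full, any two of the balls that form it intersect, since each has mass more than $1/2$. Such a cell thus has diameter at most $4\rho_\ell$. Rules~2 and~3 only change cells that are not full. So Rule~3 produces a cell of diameter at most $6\rho_\ell$, and Rule~2 one of diameter at most $4\rho_\ell+2\rho_\ell+4\rho_\ell$.
\end{proof}

\subsection{Rounding one type at a time}\label{sec:round}

The algorithm maintains a vector $y\in[0,1]^\mF$, initially $y^*$. Every row is \emph{soft}, \emph{firm} or \emph{discarded}. All rows start soft. A soft row $R$ becomes firm as soon as $y(X_R)\ge1$; we check this at the start and after every change of $y$. Only firm rows are ever discarded, and no row becomes soft again. The potential is
\[
\Phi(y)=\sum_{R\text{ soft}}W_R\,\big(1-y(X_R)\big).
\]
Let $P(y)$ be the polytope of all $y'\in[0,1]^\mF$ such that
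\begin{align*}
y'_f&=y_f\quad\text{whenever }y_f\in\{0,1\}, & y'(\mF_i)&=y(\mF_i)\quad\text{for }i=1,\dots,t,\\
y'(X_R)&\ge1\quad\text{for firm }R, & y'(X_R)&\le1\quad\text{for soft }R.
\end{align*}

A facility $f$ is \emph{fractional} if $0<y_f<1$. The \emph{support} of a row $R$ is $\{f\in X_R:y_f>0\}$. The \emph{rank} of a firm row is the largest type in its support. A firm row is \emph{critical} if $y(X_R)=1$ and $X_R$ contains a fractional facility. In that case its whole support is fractional.

\begin{algorithm}[ht]
\caption{Rounding $y^*$ to a $t$-additive pseudo-solution.}\label{alg:round}
While $y$ is not integral:
\begin{enumerate}
\item\label{step:vertex} Replace $y$ by a vertex of $P(y)$ that minimizes $\Phi$.
\item\label{step:discard} If two critical rows have the same rank and intersecting supports, discard the one of higher level (either one, if the levels agree) \emph{in favor of} the other.
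\item\label{step:up} Otherwise, if there are fractional facilities, let $q$ be the smallest type among them and set $y_f=1$ for all fractional $f\in\mF_q$.
\end{enumerate}
Return $\mT=\{f:y_f=1\}$.
\end{algorithm}

Throughout Algorithm~\ref{alg:round}, firm rows satisfy $y(X_R)\ge1$, we have $y\in P(y)$, and integral coordinates never change. In particular, supports only shrink and ranks never increase. Each iteration discards a row or makes a coordinate integral, so there are polynomially many iterations. Each right-hand side in $P(y)$ is an integer or one of the numbers $y^*(\mF_i)$, so each iteration takes polynomial time.

We first count the open facilities.

\begin{claim}\label{cl:count}
For every type $i$ we have $|\mT\cap\mF_i|\le k_i+t$.
\end{claim}
\begin{proof}
The value $y(\mF_i)$ is initially at most $k_i$. It changes only when Step~\ref{step:up} is executed with $q=i$, which happens at most once. So it suffices to show that Step~\ref{step:up} raises $y(\mF_q)$ by at most $t$.

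Consider the vertex $y$ just before this step. Let $n_i$ be the number of fractional facilities of type $i$, and let $m_i$ be the number of critical rows of rank $i$. Both are zero for $i<q$. The tight constraints at a vertex have full column rank. The only ones that involve a fractional coordinate are the $t$ type constraints and the constraints of critical rows; note that a soft row whose constraint became tight is now firm. Hence
\[
\sum_{i\ge q}n_i\le t+\sum_{i\ge q}m_i .
\]
As Step~\ref{step:discard} did not apply, the critical rows of rank $i$ have disjoint supports. Each contains a fractional facility of type $i$, so $m_i\le n_i$. Using this for all $i>q$ leaves $n_q\le m_q+t$.

Let $\mu$ be the total value of the fractional facilities of type $q$. The support of a critical row of rank $q$ consists only of such facilities and has total value $1$. These supports are disjoint, so $m_q\le\mu$. The step raises $y(\mF_q)$ by $n_q-\mu\le n_q-m_q\le t$.
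\end{proof}

Next we show that a row that has once been firm is served, even if it is discarded later.

\begin{claim}\label{cl:served}
Suppose that a row $R$ of level $\ell$ is firm and has rank $i$ at some moment. Then $\mT$ contains a facility of type at most $i$ within distance $10\rho_\ell$ of the cell $K_R$.
\end{claim}
\begin{proof}
If $R$ is never discarded, then $y(X_R)\ge1$ at the end. So $\mT$ contains a facility of $X_R\subseteq K_R$, and its type is at most $i$ since supports only shrink.

For the discarded rows we use induction in the reverse order of discarding. Let $R$ be discarded in favor of $R'$, of level $\ell'\le\ell$. At that moment $R'$ is firm, and the two rows have a common rank $i'\le i$. The row $R'$ is discarded later or never. So $\mT$ contains a facility $f$ of type at most $i'$ within distance $10\rho_{\ell'}$ of $K_{R'}$.

The cells $K_R$ and $K_{R'}$ intersect because the two supports do. If $\ell'=\ell$, then $K_R=K_{R'}$, as cells of one level are disjoint, and we are done. If $\ell'<\ell$, we use that $K_{R'}$ has diameter at most $10\rho_{\ell'}$. Then $f$ is within distance $20\rho_{\ell'}\le10\rho_\ell$ of $K_R$.
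\end{proof}

\begin{claim}\label{cl:cost}
We have $\cost(\mT)\le84\,\opt$.
\end{claim}
\begin{proof}
Call a pair $(j,\ell)$ \emph{missed} if it is not a row, or if it is a row that is still soft at the end. A pair that is not a row has $W_{j\ell}\le2W_{j\ell}(1-y^*(B_{j\ell}))$. A row that is soft at the end has $y(X_R)=0$, so the total penalty of these rows is the final value of $\Phi$. No step increases $\Phi$. By (\ref{lem:cells}c), its value before the first iteration is at most the sum of $W_{j\ell}(1-y^*(B_{j\ell}))_+$ over all rows. With~\eqref{eq:penalty} we get
\[
\sum_{(j,\ell)\text{ missed}}W_{j\ell}\le2\cdot2^z\,\opt^z .
\]

For a client $j$, let $\ell(j)$ be the smallest level such that $(j,\ell(j))$ is not missed. It exists because $y^*(B_{jL})\ge1$, so that $(j,L)$ is firm from the start by (\ref{lem:cells}c). The row $R=(j,\ell(j))$ was firm at some moment, and by (\ref{lem:cells}b) its rank was at most $p(j)$. Its cell $K_R$ contains a facility within distance $\rho_{\ell(j)}$ of $j$ and has diameter at most $10\rho_{\ell(j)}$. Claim~\ref{cl:served} now gives
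\[
d_{p(j)}(j,\mT)\le(1+10+10)\,\rho_{\ell(j)}.
\]
Finally, $w_j\rho_{\ell(j)}^z=\sum_{\ell<\ell(j)}W_{j\ell}$, and all pairs in this sum are missed. Therefore
\[
\cost(\mT)^z\le21^z\cdot2\cdot2^z\,\opt^z\le84^z\,\opt^z. \qedhere
\]
\end{proof}

Claims~\ref{cl:count} and~\ref{cl:cost} prove Theorem~\ref{thm:pseudo}.

\section{Hardness for an unbounded number of priorities}\label{sec:hard}

In this section we prove Theorem~\ref{thm:hard}, so $z=1$. The construction extends the gap instance of Section~\ref{sec:prelim}. We reduce from three-dimensional matching, which is NP-complete~\cite{Kar72}. We are given disjoint sets $Q_1,Q_2,Q_3$ of size $q$ and $m$ triples in $Q_1\times Q_2\times Q_3$, and we must decide whether $q$ of the triples cover all elements. We may assume that every element is in some triple, so $m\ge q$. Let $D=(5m^2)^{\lceil1/\epsilon\rceil}$.

There are $t=2q$ types. We identify $Q_2$ with the \emph{high} types $1,\dots,q$ and $Q_3$ with the \emph{low} types $q+1,\dots,2q$. A high type has budget $1$. The budget of a low type is the number of triples containing it, minus $1$.

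Every triple $(a,b,c)$ is a location. It holds one facility of type $b$, one facility of type $c$, and $D$ clients of priority $2q$. The locations with the same first coordinate form a \emph{region}. Two distinct locations are at distance $1$ if they are in the same region, and at distance $D$ otherwise. In each region we put one more client, of priority $q$, at an arbitrary location. All weights are $1$.

Suppose that there is a perfect matching. Open the high facility at each triple of the matching and the low facility at every other triple. This respects the budgets and costs at most $q$.

Conversely, suppose that a solution costs less than $D$. Then every location has an open facility, and every region has an open high facility. There are $q$ regions and each of the $q$ high types has budget $1$. So exactly $q$ triples have an open high facility, and they cover $Q_1$ and $Q_2$. For each $c\in Q_3$, the budget forces the low facility to be closed at some triple containing $c$, and there the high facility is open. Hence the same $q$ triples cover $Q_3$ and form a perfect matching.

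Thus an approximation ratio below $D/q$ decides the matching instance. The construction has polynomial size, with $n\le(D+3)m\le4Dm$. Since $D^\epsilon\ge5m^2$, we have $n^{1-\epsilon}\le4mD^{1-\epsilon}<D/m\le D/q$. This proves Theorem~\ref{thm:hard}.

\section{Discussion}

Theorems~\ref{thm:main} and~\ref{thm:hard} settle qualitatively how priority $k$-median depends on the number of priorities. An absolute constant ratio is fixed-parameter tractable in $t$, while no useful ratio is possible in time polynomial in $t$ unless $\mathrm{P}=\mathrm{NP}$.

Two quantitative gaps remain. Our ratio is far from the lower bound $1+2/e$ inherited from $k$-median. One reason is that Theorem~\ref{thm:transform} loses a constant factor, whereas the reduction of Li and Svensson for a single type loses only an additive $\epsilon$ in the ratio. We do not know whether such a nearly lossless reduction exists with priorities. Also, our running time is doubly exponential in $t$, and we do not know whether this is necessary.

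Chakrabarty et al.~\cite{CGK20} suggested studying non-uniform versions of $k$-median, where it is natural to let the types differ in speed rather than in whom they may serve. There one fast facility can stand in for arbitrarily many slow ones, so the proof of Lemma~\ref{lem:near} does not carry over. It would be interesting to know whether a constant surplus can be removed in that setting too.

\end{document}
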